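# Glassy phase of disordered crystalline membranes at any codimension: a controlled three-loop analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the flat phase of crystalline membranes with quenched metric and curvature disorders. We use the continuation to $D=4-\epsilon$ that keeps only the Gaussian-curvature interaction, and that coincides with the usual model in $D=2$. The exponent $\phi_5$, which governs the flow of temperature at the $T=0$ fixed point, vanishes through two loops. At three loops it is negative for every codimension $d_c>0$. For $d_c=1$ it is $\phi_5=-[2723+216\zeta(3)]\epsilon^3/576000$. The $T=0$ fixed point is therefore stable, and a critical fixed point with positive couplings separates it from the disorder-free phase. This phase diagram had so far been obtained in a controlled way only for $d_c\to\infty$.

---

*Introduction.* Free-standing graphene and related sheets remain flat because the coupling between bending and stretching makes the bending rigidity grow at long distances, $\kappa(q)\sim q^{-\eta}$ [1]. Real samples also contain defects, which impose a random metric and a random curvature. A basic question, first raised by experiments on partially polymerized vesicles [2], is whether the resulting frozen ripples can dominate thermal fluctuations at nonzero temperature.

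Nelson and Radzihovsky [3] showed that weak metric disorder is irrelevant at the thermal fixed point $P_4$. Morse, Lubensky and Grest [4] added curvature disorder and found a $T=0$ fixed point $P_5$. Temperature is marginally relevant there, both at one loop and in the self-consistent screening approximation (SCSA) [5]. Using a truncated nonperturbative renormalization group (NPRG), Coquand, Essafi, Kownacki and Mouhanna [6] found instead that the temperature exponent $\phi_5$ is negative. They predicted a glassy phase, bounded by a critical point $P_c$.

Later work has not settled this prediction for the physical codimension $d_c=1$. Saykin, Kachorovskii and Burmistrov [7] confirmed it in $D=2$ for $d_c\to\infty$. The two- and three-loop expansions in $\epsilon=4-D$ [8,9] give the opposite sign, $\phi_5=+3d_c\epsilon^2/[2(d_c+6)^3]+\dots$, and place $P_c$ at negative shear modulus. A recent truncation of the Schwinger–Dyson equations [10] gives $\phi_5=-0.157(93)$ for $D=2$, $d_c=1$, but it has no small parameter.

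We consider here another continuation of the two-dimensional model, introduced for clean membranes by Mauri and Katsnelson [11]. We show that its three-loop $\phi_5$ depends on only two numbers, which also determine the clean three-loop exponent. The result is negative for all $d_c>0$. To our knowledge this is the first controlled expansion that gives a stable glassy phase and a physical $P_c$ at $d_c=1$.

*Effective action.* The height field $\mathbf h$ has $d_c$ components, and its energy is

$$
H=\int d^Dx\,\Big\{\frac\kappa2(\Delta\mathbf h)^2-\mathbf c\cdot\Delta\mathbf h+\frac Y2U^2-\sigma U\Big\},\qquad U=\tfrac12P^T_{ij}\,\partial_i\mathbf h\cdot\partial_j\mathbf h .\tag{1}
$$

Here $P^T$ is the transverse projector. The fields $\mathbf c$ and $\sigma$ are independent Gaussian white noises of variances $\Delta_\kappa$ and $\Delta_Y$.

In $D=2$, Eq. (1) is exactly what remains of the flat-phase action of Refs. [4,6] after the in-plane phonons are integrated out, and $Y$ is Young's modulus. For general $D$ this integration also produces a shear interaction with $(D-2)(D+1)/2$ components. Keeping it defines the *Lamé continuation* of Refs. [4,6,8,9]. Dropping it defines the *Gaussian-curvature continuation* (1).

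We introduce $n\to0$ replicas and decouple $U^2$ with an Airy field $\psi^a$. The propagators of $\mathbf h$ and $\psi$ are

$$
G^{ab}=T\chi\,\delta^{ab}+C,\qquad N^{ab}=\frac{N_1}{T}\,\delta^{ab}-\frac{N_2}{T^2}.\tag{2}
$$

The bare values of $p^4(\chi,C,N_1,N_2)$ are $(1/\kappa,\ \Delta_\kappa/\kappa^2,\ Y,\ \Delta_Y)$. At a fixed point these four quantities scale as $p^{\eta},p^{\eta'},p^{u},p^{u'}$. As in Ref. [6] we set $\phi=\eta'-\eta$. The ratio $g=T\chi/C$ is the effective temperature.

The only vertex is $\psi\mathbf{hh}$. It is diagonal in replicas and equals $iV$, with

$$
V(p,q)=p^2q^2-(p\cdot q)^2 .
$$

As in cubic Galileon theories [12], $V$ is symmetric in its three legs and vanishes quadratically with each momentum. Vertex subgraphs are therefore finite [11], and soft lines cause no infrared divergence.

*Skeleton approach.* At long distances the bare terms drop out of the Dyson equations. These become $G^{-1}=\Sigma$ and $N^{-1}=\Pi$, where $\Sigma$ and $\Pi$ are sums of skeleton graphs with dressed lines [5,13]. We begin with the clean membrane, for which $u=\epsilon-2\eta$.

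Each term of $\Sigma$ or $\Pi$ is obtained by cutting a $G$ or an $N$ line of a closed graph $\gamma$ with $2m$ vertices. The cut graph has $m$ loops and scales as $p^{4-x}$, with $x=\eta$ or $x=u$ respectively. Its only singularity near $D=4$ is the overall pole $1/x$.

Let $z$ be the dimensionless amplitude of $NG^2$, including the angular factor of the loop measure. The Dyson equations are

$$
\sum_\gamma(-1)^{m-1}z^mI^G_\gamma=1=\frac{d_c}2\sum_\gamma(-1)^{m-1}z^mI^N_\gamma .\tag{3}
$$

Table I lists all graphs with $m\le3$.

| $\gamma$ | $m$ | $I^G_\gamma$ | $I^N_\gamma$ | $K_\gamma(w)$ |
|---|---|---|---|---|
| theta | 1 | $B(\eta)$ | $B(u)$ | $w+2$ |
| tetrahedron | 2 | $W(\eta)$ | $W(u)$ | $4(w+1)^2$ |
| $K_{3,3}$ | 3 | $j_3/\eta$ | $j_3/u$ | not needed |
| prism, one $\mathbf h$ loop | 3 | $(2j_1+j_2)/\eta$ | $(2j_1+j_2)/u$ | not needed |
| prism, two $\mathbf h$ loops | 3 | $d_cj_1/\eta$ | $d_cj_2/u$ | $3w(2w+3)^2$ |

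**Table I.** Skeleton graphs, with only the pole shown for $m=3$. The residues $j_1$ and $j_2$ belong to the prism cut on a triangle edge and on a rung. The last column is defined above Eq. (13).

In the prism with one $\mathbf h$ loop, the $N$ lines are one rung and two triangle edges, and the $G$ lines are two rungs and four triangle edges. In the prism with two $\mathbf h$ loops, the $N$ lines are the three rungs.

The one-loop integral is known in closed form [5]. One has $B(x)\simeq b/x$, where $b=\langle\sin^4\theta\rangle=5/8$. Up to a factor common to both cuts,

$$
B(x)\propto\frac{\Gamma(\frac x2)\,\Gamma(2-\frac x2)}{\Gamma(2+\frac{D-x}2)\,\Gamma(\frac{D+x}2)}\propto\frac1x\exp\Big[-\frac x{12}+\frac{49x^2}{288}+\frac{13\epsilon x}{144}+\dots\Big].\tag{4}
$$

The quantities that matter below are the differences between the two cuts,

$$
r_\gamma=\frac{I^G_\gamma}{B(\eta)}-\frac{I^N_\gamma}{B(u)} .
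$$

The symmetry of $V$ constrains them strongly.

(i) For the theta graph $r_\gamma=0$. For $K_{3,3}$ and the prism with one $\mathbf h$ loop, the two residues are equal, so $r_\gamma=O(\epsilon)$.

(ii) The tetrahedron has three pairs of opposite edges, with exponents $(x,x',x'')$. The cut line belongs to the first pair, and $x+x'+x''=\epsilon$. The two cuts correspond to $(\eta,\eta,u)$ and $(u,\eta,\eta)$. The ratio $W/B$ is analytic in the three exponents and symmetric in $x'\leftrightarrow x''$. Hence

$$
W/B=t/b-b\tau x+{\rm const}\times\epsilon+O(\epsilon^2),
$$

where $t$ and $\tau$ are pure numbers.

(iii) For the prism with two $\mathbf h$ loops we define $\omega=(j_1-j_2)/b^3$.

Only two differences therefore contribute at three loops:

$$
r_{\rm tet}=-b\tau(\eta-u)+O(\epsilon^2),\qquad r_{\rm pr}=b^2\omega\,d_c+O(\epsilon).\tag{5}
$$

*RG equations.* We now restore the disorder and first work at one loop, where $\Sigma^{ab}\propto N^{ab}G^{ab}$ and $\Pi^{ab}\propto\frac{d_c}2(G^{ab})^2$. Define the dimensionless couplings $\alpha=bN_1\chi C$, $\beta=bN_2\chi^2$ and $\alpha_T=g\alpha$. The running exponents are

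$$
\eta=\alpha-\beta+\alpha_T,\quad \eta'=2\eta-\beta,\quad u=d_c\Big(\alpha+\frac{\alpha_T}2\Big),\quad u'=2u-\frac{d_c\alpha^2}{2\beta}.
$$

With $l$ the logarithm of the length scale, the flow is

$$
\partial_l\alpha=(\epsilon-u-\eta-\eta')\alpha,\qquad \partial_l\beta=(\epsilon-u'-2\eta)\beta,\qquad\partial_lg=(\eta'-\eta)g.\tag{6}
$$

The clean fixed point $P_4$ has $\alpha=\beta=0$ and $\alpha_T=2\epsilon/(d_c+4)$, and it is stable. The only $T=0$ fixed point with positive couplings is $P_5$:

$$
\alpha=2\beta=\frac{\epsilon}{d_c+1},\qquad \eta_5=\eta_5'=\frac{\epsilon}{2(d_c+1)},\qquad u=2d_c\eta_5 .\tag{7}
$$

Its stability matrix in the $(\alpha,\beta)$ plane is $\beta\begin{pmatrix}-2d_c-6&8\\-2&2-2d_c\end{pmatrix}$, which has the double eigenvalue $-\epsilon$. Thus $P_5$ is stable at $T=0$, and $g$ is the only slow variable near it.

At small $g$, the couplings $\alpha$ and $\beta$ relax to values whose shifts obey

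$$
(d_c+3)\delta\alpha-4\delta\beta=-\tfrac12(d_c+6)\alpha_T,\qquad \delta\alpha+(d_c-1)\delta\beta=-\tfrac12(d_c+2)\alpha_T .
$$

Solving these equations gives

$$
\delta(\eta'-\eta)=\frac{3d_c\,\alpha_T}{2(d_c+1)},\qquad \delta\eta=\frac{d_c(2d_c-1)\,\alpha_T}{2(d_c+1)^2}.\tag{8}
$$

Higher loops supply the term linear in $g$, whose coefficient is $\phi_5$ by definition. They change the quadratic term only by a relative $O(\epsilon)$. Therefore

$$
\partial_lg=\phi_5\,g+\frac{3d_c\,\epsilon}{2(d_c+1)^2}\,g^2\,\big[1+O(\epsilon,g)\big].\tag{9}
$$

A glassy phase exists at small $\epsilon$ if the first nonzero coefficient of $\phi_5$ is negative.

*$\epsilon$-expansion.* The numbers $\tau$ and $\omega$ can be read from the clean theory. Divide the two equations (3) by $B(\eta)$ and $d_cB(u)/2$, and subtract. Using $z\simeq\eta/b$ and Eq. (5), we find

$$
\frac{2B(\eta)}{B(u)}=d_c(1-R),\qquad R=\tau\eta(\eta-u)+\omega\,d_c\eta^2+O(\epsilon^3).\tag{10}
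$$

Setting $R=0$ gives the SCSA. By Eq. (4) its solution is

$$
\eta^{\rm SC}(d_c)=\frac{2\epsilon}{d_c+4}+\frac{d_c(d_c-2)\epsilon^2}{6(d_c+4)^3}-\frac{d_c(d_c-2)(37d_c^2+260d_c+400)\epsilon^3}{72(d_c+4)^5}+\dots
$$

Since $u\simeq d_c\eta/2$ in the clean theory, Eq. (10) predicts

$$
\eta-\eta^{\rm SC}=\frac{8d_c\,[\tau+(\omega-\tau/2)d_c]}{(d_c+4)^4}\,\epsilon^3+O(\epsilon^4).\tag{11}
$$

Metayer, Mouhanna and Teber computed the clean exponent to three loops; in their notation it is $\eta_2'$ (Ref. [14], Table VI). Their first two terms equal those of $\eta^{\rm SC}$. Their $\epsilon^3$ coefficient is

$$
\frac{d_c\big[-13875d_c^3-113044d_c^2-257236d_c-216240+5184(d_c+4)(3d_c+20)\zeta(3)\big]}{27000\,(d_c+4)^5}.
$$

Subtracting the SCSA coefficient leaves

$$
\frac{d_c\big[5184(3d_c+20)\zeta(3)-43294d_c-129060\big]}{27000\,(d_c+4)^4}.
$$

The cubic term has cancelled and a factor $d_c+4$ has divided out, exactly as Eq. (11) requires. Matching the two expressions gives

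$$
\tau=\frac{192\zeta(3)-239}{400}\simeq-0.0205,\qquad \omega=\frac{4212\zeta(3)-6739}{13500}\simeq-0.1241 .\tag{12}
$$

The Appendix obtains the same $\tau$ by direct integration, along with $t=605/2304$.

*Three-loop analysis.* At $P_5$ we introduce the dimensionless amplitudes $v=N_2\chi^2$ and $w=-N_1C/(N_2\chi)$. Their scale independence gives $u'=u+\phi$ and $u=\epsilon-2\eta-\phi$. Equation (2) becomes

$$
G^{ab}=C\,(1+g\,\delta^{ab}),\qquad N^{ab}=-\frac{N_2}{T^2}\,(1+wg\,\delta^{ab}).
$$

We expand each line into its constant part and its $\delta$ part. A free replica sum gives $n=0$, and each $\delta$ costs a factor $g\propto T$. Only trees of $\delta$ lines therefore survive at $T=0$, as is familiar from random-field and $q\to0$ Potts models [15].

Write $\Sigma^{ab}=\Sigma_1\delta^{ab}+\Sigma_2$. The equation $G\Sigma=1$ splits into

$$
T\chi\Sigma_1=1,\qquad T\chi\Sigma_2+C\Sigma_1=0 .
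$$

In $\Sigma_1$ the $\delta$ lines form a spanning tree of $\gamma$ that avoids the cut line. In $\Sigma_2$ they form a spanning tree once the cut line is added to them. The combination $T\chi\Sigma_2+C\Sigma_1$ thus runs over all spanning trees of $\gamma$. Including the sign in Eq. (3), a tree with $k$ lines of type $N$ has weight $-v^mw^k/g$. The same reasoning applies to $N\Pi=1$.

The sum of $w^k$ over spanning trees is the Kirchhoff polynomial $K_\gamma(w)$, with conductance $1$ on $G$ lines and $w$ on $N$ lines. It equals the product of the nonzero Laplacian eigenvalues divided by $2m$. These eigenvalues are $4,\,2+2w,\,2+2w$ for the tetrahedron. For the prism with two $\mathbf h$ loops they are $3,\,3,\,2w,\,3+2w,\,3+2w$. This gives the last column of Table I.

If $\phi=0$, the momentum integrals are those of the clean theory at the same $\eta$ and $u$. For small $\phi$, the leading change comes from the pole of the theta graph. Since $\Sigma_2\sim p^{4-\eta+\phi}$ and $\Pi_2\sim p^{4-u+\phi}$, this graph contributes $(w+1)B(\eta)+B(\eta-\phi)$ to the first equation and $2B(u)+wB(u-\phi)$ to the second. The two equations become

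$$
\begin{aligned}
w+2+\frac{\phi}{\eta}+\sum_{m\ge2}v^{m-1}K_\gamma(w)\frac{I_\gamma^G}{B(\eta)}&=0,\\
w+2+\frac{w\phi}{u}+\sum_{m\ge2}v^{m-1}K_\gamma(w)\frac{I_\gamma^N}{B(u)}&=0 .
\end{aligned}\tag{13}
$$

All other dependence on $\phi$ adds terms of order $\phi$, which are smaller than $\phi/\eta$ by a factor $\epsilon$.

At leading order $w=-2$ and $v=\eta/b$, in agreement with Eq. (7). Subtracting the two equations (13) gives

$$
\phi_5\Big(\frac1\eta+\frac2u\Big)\simeq-\sum_{m\ge2}v^{m-1}K_\gamma(w)\,r_\gamma .\tag{14}
$$

By Eq. (5), the right-hand side starts at order $\epsilon^2$. The leading values of $v$ and $w$ therefore suffice, and graphs with $m\ge4$ do not contribute at this order. With $K_{\rm tet}(-2)=4$ and $K_{\rm pr}(-2)=-6$, the right-hand side equals $4\tau\eta(\eta-u)+6\omega d_c\eta^2$. Inserting Eqs. (7) and (12), we obtain our main result:

$$
\boxed{\ \phi_5=-\frac{d_c\,(a_0+a_1d_c)}{(d_c+1)^4}\,\epsilon^3+O(\epsilon^4)\ }\tag{15}
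$$

$$
a_0=\frac{239-192\zeta(3)}{800}\simeq0.01026,\qquad a_1=\frac{1107\zeta(3)-1004}{4500}\simeq0.07259 .
$$

Both constants are positive. Hence, for every $d_c>0$ and small enough $\epsilon$, the fixed point $P_5$ is stable with respect to temperature.

Equations (8) and (9) then give a second fixed point $P_c$. Its temperature, relevant eigenvalue and anomalous dimension are, at leading order,

$$
g_c=\frac{2(a_0+a_1d_c)}{3(d_c+1)^2}\,\epsilon^2,\qquad y_c=\frac1\nu=|\phi_5|,\qquad \eta_c-\eta_5=\frac{2d_c-1}{3(d_c+1)}\,|\phi_5| ,\tag{16}
$$

with $\eta'_c=\eta_c$. All couplings at $P_c$ are positive, and it has exactly one unstable direction. Because $g_c=O(\epsilon^2)$, it lies within the range of validity of Eq. (9). For $d_c\ge1$ the exponents are ordered as $\eta_5'<\eta_5<\eta_c$, as they are in Ref. [6].

The $\delta^{ab}$ parts of the Dyson equations also give $\eta_5$ at two loops. The tetrahedron trees that avoid a $G$ line sum to $(w+1)(3w+1)$, and those that avoid an $N$ line sum to $4(w+1)$. Put $\xi=vt/b=121\eta/180$. Equation (13) gives $w=-2-4\xi$, and the diagonal equations read

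$$
vB(\eta)(1-\xi)=1,\qquad 2d_c\,vB(u)=1 .
$$

Thus $\eta_5$ is $\eta^{\rm SC}$ evaluated at codimension $4d_c(1+\xi)$:

$$
\eta_5=\frac{\epsilon}{2(d_c+1)}+\frac{d_c(15d_c-68)}{360(d_c+1)^3}\,\epsilon^2+O(\epsilon^3).\tag{17}
$$

*Comparison with earlier results.* The tree weights do not depend on the dimension or on the tensor structure of the vertex. At large $d_c$ one has $v=z/4$, and Eq. (14) gives, for any $D$ and for either continuation,

$$
\phi_5=\tfrac14\,\eta_{\rm tet}+\tfrac3{32}\,\eta_{\rm pr}+O(d_c^{-3}).\tag{18}
$$

Here $\eta_{\rm tet}$ and $\eta_{\rm pr}$ are the contributions of the two graphs to the clean exponent at order $1/d_c^2$. This relation provides two independent checks of the method.

In $D=2$, the diagrams of Ref. [16] give $\eta_{\rm tet}=-1/(3d_c^2)$ and $\eta_{\rm pr}=[55-68\zeta(3)]/(27d_c^2)$. Equation (18) yields $\phi_5=-[68\zeta(3)-31]/(288d_c^2)$, which is the value of $-1/\nu$ found in Ref. [7].

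In the Lamé continuation, the clean two-loop exponent exceeds its SCSA value by $6d_c\epsilon^2/(d_c+24)^3$ [14]. Equation (18) yields $\phi_5=+3\epsilon^2/(2d_c^2)$, which is the large-$d_c$ limit of Ref. [9].

The positive sign of Ref. [9] is therefore a true property of the Lamé continuation, rather than an artefact of the renormalization scheme. It arises because the shear interaction spoils the symmetry of the vertex, so that $r_{\rm tet}$ no longer vanishes at $D=4$. That interaction has no components in $D=2$. For $d_c\to\infty$, where the answer in $D=2$ is known, Eq. (15) has the correct sign and the leading Lamé term does not.

Table II gives the values obtained by simply setting $\epsilon=2$. They are only indicative. At large $d_c$, the same substitution overestimates $|\phi_5|$ by a factor of about three.

| | $\eta_5$ | $\eta_5'$ | $\phi_5$ | $\eta_c$ |
|---|---|---|---|---|
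| SCSA [5] | 0.449 | 0.449 | 0 | no $P_c$ |
| NPRG [6] | 0.449 | 0.277 | $-0.172$ | 0.492 |
| Schwinger–Dyson [10] | 0.251(3) | 0.094(96) | $-0.157(93)$ | 0.319 |
| Three loops, Lamé [9] | 0.610 | 0.646 | $+0.037$ | unphysical $P_c$ |
| This work | 0.426 | 0.385 | $-0.041$ | 0.433 |

**Table II.** Exponents for $D=2$, $d_c=1$. The last row combines the two-loop $\eta_5$ with the three-loop differences (15) and (16).

*Conclusion.* In the Gaussian-curvature continuation, the glassy phase and the transition predicted in Ref. [6] appear at three loops for every codimension, including $d_c=1$. The derivation requires neither large $d_c$ nor a truncation of the flow equations.

The result is exact at this order of the replica-symmetric $\epsilon$-expansion. It is not a proof at $\epsilon=2$, since a change of sign at finite $\epsilon$ is not excluded. The $\epsilon^4$ term of $\phi_5$ would test this. It follows from the same tree weights once the clean four-loop graphs [17] are evaluated class by class.

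*Appendix: direct evaluation of $\tau$.* We set $D=4$, so that $x'+x''=-x$. The six lines of the tetrahedron carry momenta $k_1,k_2,k_3$ and $k_i-k_j$, and the cut line is one of the $k_i$. With measure $d|k|/|k|$ for each loop, the integrand is the angular average

$$
\Phi=\Big\langle \frac{V(k_1,k_2)\,V(k_2,k_3)\,V(k_3,k_1)\,V(k_1-k_3,k_2-k_3)}{|k_1-k_2|^4\,|k_2-k_3|^4\,|k_3-k_1|^4}\Big\rangle .
$$

The last vertex is a polynomial in the $|k_i-k_j|^2$, so $\Phi$ is a sum of products of three two-body kernels. Let $e_n=\sin n\theta/\sin\theta$ and $s^2=1+r^2-2r\cos\theta$. For $r<1$,

$$
\frac{r^2\sin^2\theta}{s^4}=\frac34r^2e_1+\frac14\sum_{n\ge2}\big[(n+2)r^{n+1}-(n-2)r^{n-1}\big]e_n .
$$

The other kernels follow on multiplying by $s^2$ and $s^4$. The average of $e_ne_{n'}e_{n''}$ around the triangle is $\delta_{nn'}\delta_{nn''}/n$.

For $1=|k_1|\ge|k_2|\ge|k_3|$, put $X=k_2^2$ and $Z=k_3^2/k_2^2$. Then

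$$
768\,\Phi=P+12\,Q\sum_{n\ge3}\frac{(XZ)^{n-1}}n,
$$

$$
\begin{aligned}
P={}&Z^2(-4X^2+265X^3-122X^4-11X^5)+Z^3(-4X^2-76X^3+18X^4-17X^5+25X^6)\\
&+Z^4(7X^3-36X^4)+6Z^5(X^4+X^5),\\
Q={}&1+X^3+Z(1-8X+6X^2-8X^3+X^4)+6Z^2(X^2+X^3)-8Z^3X^3+Z^4(X^3+X^4).
\end{aligned}
$$

The pole comes from the $Z^2$ term, in the region where the cut line is the softest. Its residue is

$$
t=\int_0^1dX\,\frac{265-122X-7X^2}{768}=\frac{605}{2304}.
$$

Write $W=t/x+W_0+W_1+O(x)$, where $W_0$ is the finite part obtained with the regulator $\min(|k|,|k'|)^{-x}$ on the two loop momenta. We sum over the three possible ranks of the cut line. A monomial $X^iZ^j$ of $\Phi$ then contributes

$$
\frac12\Big[\frac1{ij}+\frac1{(i-2)j}+\frac1{(i-2)(j-2)}\Big],
$$

with the last term omitted when $j=2$. Monomials with $i=2$ cancel in $\Phi$. Summing by partial fractions gives $W_0=12413/55296-3\zeta(3)/16$.

The true regulator differs from this one by a factor $[\,|k-k'|/\max(|k|,|k'|)\,]^x$ in the ultraviolet. This adds

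$$
W_1=\int_0^1dr^2\,\Big\langle\frac{\sin^4\theta\,(13+2\cos^2\theta)}{24\,s^4}\,\ln s\Big\rangle=-\frac{239}{18432}.
$$

Finally, $B=(b/x)(1-x/12+\dots)$ in $D=4$, so that

$$
-b^2\tau=W_0+W_1+\frac t{12}=\frac{239-192\zeta(3)}{1024},
$$

in agreement with Eq. (12).
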